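\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\cL}{\mathcal L}
\newcommand{\G}{\mathrm G}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\p}{\partial}
\newcommand{\pb}{\bar\partial}
\newcommand{\br}[3]{\langle #1\,|\,#2,#3\rangle}

\title{The Grassmannian Trilogarithm as a Logarithmic Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract}. Goncharov and Zhao \cite{GZ} expressed the Grassmannian trilogarithm, an integral over $\CP^2$, through classical trilogarithms and a product of logarithms. Their argument uses the differential equations of the Grassmannian polylogarithms and Goncharov's homomorphism to the weight three polylogarithmic complex.

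We give a short proof which needs neither. When one of the six lines moves in a pencil, the integral is the logarithmic potential of an elementary $2$-form. This form is the Laplacian of the proposed answer, so the theorem follows from Green's formula.

\section{Introduction}

\subsection{The Grassmannian trilogarithm}
We write $\Alt_n$ for the sum, with signs, over all permutations of $n$ indices. To rational functions $f_1,\dots,f_n$ Goncharov \cite{Gchow} associates the form
\begin{equation}\label{rn}
r_n(f_1,\dots,f_n):=-\Alt_n\sum_{k\ge0}\frac1{n!}\binom n{2k+1}
\log|f_1|\bigwedge_{j=2}^{2k+1}d\log|f_j|\wedge\bigwedge_{j=2k+2}^n i\,d\arg f_j .
\end{equation}
Let $l_0,\dots,l_5$ be linear forms on $\mathbb C^3$ which are \emph{generic}, meaning that any three are independent. Their Grassmannian trilogarithm is
\[
\cL_3^\G(l_0,\dots,l_5):=(2\pi i)^{-2}\int_{\CP^2}r_5(l_1/l_0,\dots,l_5/l_0).
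\]

\subsection{Its Lie-motivic counterpart}
The single-valued trilogarithm
\[
\cL_3(z):=\operatorname{Re}\bigl(Li_3(z)-\log|z|\,Li_2(z)\bigr)-\tfrac13\log^2|z|\log|1-z|
\]
is continuous on $\CP^1$ and smooth away from $0,1,\infty$; see \cite{Z}. Fix a determinant $\Delta$ on the space of linear forms, and put
\[
\Delta_{ijk}:=\Delta(l_i,l_j,l_k),\qquad [ijk]:=\log|\Delta_{ijk}|.
\]
We call $[ijk]$ a \emph{bracket}; it is symmetric in its indices. The Lie-motivic Grassmannian trilogarithm of \cite{Gadv}, normalized as in \cite{GZ}, is
\[
L_3^\G:=\frac1{90}\Alt_6\,\cL_3(\rho),\qquad
\rho:=\frac{\Delta_{013}\Delta_{124}\Delta_{205}}{\Delta_{014}\Delta_{125}\Delta_{203}} .
\]

\subsection{Main result: comparison of the two functions}

\begin{thm}[{\cite[Theorem 1.3]{GZ}}]\label{main}
For all generic $l_0,\dots,l_5$,
\[
\cL_3^\G=L_3^\G-\frac19P,\qquad\text{where}\quad P:=\Alt_6\bigl([012]\,[123]\,[234]\bigr).
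\]
\end{thm}

We compare both sides with the $(1,1)$-form
\[
\Omega:=\Alt_6\bigl([123]\;\p[012]\wedge\pb[234]\bigr)
\]
on the space of generic $6$-tuples. In \S\S\ref{forms}--\ref{pencil} we show that along a pencil $\cL_3^\G$ is the logarithmic potential of $-\frac23\Omega$. In \S\ref{triple} we show that $\p\pb$ of the right hand side is $-\frac23\Omega$. The theorem is deduced in \S\ref{proof}. Besides standard complex analysis, the proof uses only the properties of $\cL_3$ stated above.

\subsection{Earlier work}
The proof in \cite{GZ} compares first derivatives, which contain dilogarithms. On one side it takes from \cite{Gchow} the equation expressing $d\cL_3^\G$ through a Grassmannian $1$-form, and evaluates that form using the weight two case. On the other side it relies on Goncharov's formula for $\Alt_6(\{\rho\}_2\otimes\rho)$ modulo five-term relations, proved in the appendix of \cite{Gden}. Applying $\p\pb$ removes the dilogarithms, and these steps with them. We also never differentiate a singular integral with respect to parameters.

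Several ingredients are borrowed. Formula \eqref{real} is the case $n=3$ of \cite[Proposition 6.2]{GZ}, which refines a result of \cite{Gchow}; we give it a shorter proof. Identity \eqref{arnold} is Arnold's relation, a version of which is the key formula of \cite[\S3]{GZ}. Discarding terms fixed by a transposition, and removing the final constant by skew-symmetry, are devices used in \cite{GZ} as well. The factorization \eqref{factor} of $1-\rho$ is known; compare \cite{GGSVV}. The three brackets in $\Omega$ are those in the symbol of the multivalued Grassmannian trilogarithm \cite{Gsimple}. The singular points of our pencil are the coordinates used for that function by Charlton, Gangl and Radchenko \cite{CGR}. In another direction, Rojas \cite{R} has recently identified $\cL_n^\G$ with a multiple of the integral of the Borel form over an ideal simplex.

\subsection{The statement in Deligne cohomology}
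Goncharov and Zhao also compare the two Deligne cocycles to which $\cL_3^\G$ and $L_3^\G$ belong \cite[Theorem 1.5]{GZ}. This adds to Theorem \ref{main} an identity between $1$-forms. For completeness we prove that identity in the Appendix, which is not used elsewhere.

\section{The form $r_5$ on a surface}\label{forms}

Put $u_j=\log|f_j|$, so that $du_j=\p u_j+\pb u_j$ and $i\,d\arg f_j=\p u_j-\pb u_j$. Then
\begin{equation}\label{rs}
r_n=-\frac1{(n-1)!}\Alt_n\ \frac12\int_{-1}^1\Bigl\{u_1\bigwedge_{j=2}^n\bigl((s+1)\p u_j+(s-1)\pb u_j\bigr)\Bigr\}\,ds .
\end{equation}
Indeed, the $j$-th factor is $s\,du_j+i\,d\arg f_j$. Odd powers of $s$ integrate to zero, and $s^{2k}$ gives the $k$-th term of \eqref{rn}, because $\frac1{(n-1)!}\binom{n-1}{2k}\frac1{2k+1}=\frac1{n!}\binom n{2k+1}$.

\begin{prop}\label{skew}
Let $u_j=\log|l_j/l_0|$ and $\mu=du_1\wedge du_2\wedge du_3\wedge du_4$. Then
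\begin{equation}\label{real}
\cL_3^\G(l_0,\dots,l_5)=\frac2{3\pi^2}\int_{\CP^2}u_5\,\mu ,
\end{equation}
and the integral converges absolutely. The function $\cL_3^\G$ is skew-symmetric and does not change when an $l_j$ is rescaled.
\end{prop}

\begin{proof}
Near any point there are coordinates $z_1,z_2$ in which the lines $l_j=0$ through that point are axes. There each $du_j$ is a smooth form plus a linear combination of $d\log|z_1|$ and $d\log|z_2|$. So a wedge product of four of the $du_j$ is $O(|z_1z_2|^{-1})$, and it stays integrable after multiplication by any polynomial in the $u_j$.

The map $u=(u_1,\dots,u_5)$ from the complement of the lines to $\mathbb R^5$ is proper. Let $\chi\in C_c^\infty(\mathbb R^5)$ equal $1$ near the origin, and let $v_1,\dots,v_5$ lie in the span of $1,u_1,\dots,u_5$. By Stokes' theorem
\[
\int d\bigl(\chi(u/N)\,v_1v_2\,dv_3\wedge dv_4\wedge dv_5\bigr)=0 .
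\]
The term in which $\chi$ is differentiated is $O(1/N)$. Letting $N\to\infty$, we find that the multilinear form $I(v_1,\dots,v_5):=\int v_1\,dv_2\wedge\dots\wedge dv_5$ is skew-symmetric in $v_1,v_2$, and hence in all five arguments.

A $4$-form on a surface has type $(2,2)$. So for $n=5$ the wedge product in \eqref{rs} equals $(s^2-1)^2\,du_2\wedge\dots\wedge du_5$. Since $\frac12\int_{-1}^1(s^2-1)^2ds=\frac8{15}$, we get
\[
\int r_5=-\tfrac83\,I(u_1,\dots,u_5)=-\tfrac83\,I(u_5,u_1,\dots,u_4),
\]
which is \eqref{real}. Skew-symmetry in $l_1,\dots,l_5$ is clear. Exchanging $l_0$ and $l_1$ replaces $u$ by $(-u_1,u_2-u_1,\dots,u_5-u_1)$, which changes the sign of $I$. Rescaling adds constants to the $u_j$, and $I$ vanishes if an argument is constant.
\end{proof}

\section{Computation of $\cL_3^\G$ along a pencil}\label{pencil}

\subsection{Coordinates}\label{setup}
Let $l_0,\dots,l_5,l_5'$ be seven generic forms. Use $t=l_5/l_5'$ and $z=l_0/l_5'$ as affine coordinates on $\CP^2$. After rescaling $l_1,\dots,l_4$ we have
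\[
l_j/l_5'=z-z_j(t),\qquad 0\le j\le4,
\]
with affine functions $z_j$. Normalize $\Delta$ by $\Delta(l_0,l_5',l_5)=1$. On the pencil of $6$-tuples
\[
\gamma(t):=(l_0,\dots,l_4,\;l_5-t\,l_5')
\]
we then have $[jk5]=\log|z_j(t)-z_k(t)|$, while the brackets without the index $5$ are constant. The tuple $\gamma(t)$ is generic except at the points
\[
t_{jk}=\Delta(l_j,l_k,l_5)/\Delta(l_j,l_k,l_5')\in\mathbb C^*,\qquad 0\le j<k\le4 .
\]

\subsection{Integration over the lines of the pencil}

\begin{prop}\label{potential}
The form $\log|t|\,\gamma^*\Omega$ is absolutely integrable, and
\[
\cL_3^\G(l_0,\dots,l_4,l_5)-\cL_3^\G(l_0,\dots,l_4,l_5')=\frac2{3\pi i}\int_{\mathbb C}\log|t|\;\gamma^*\Omega .
\]
\end{prop}

\begin{proof}
By \eqref{real} the left hand side is $\frac2{3\pi^2}\int\log|t|\,\mu$. By Fubini's theorem it suffices to show that the integral of $\mu$ over $z$ is $-\pi i\,\gamma^*\Omega$.

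Put $\lambda_j=\log|z-z_j(t)|$, and let $\Alt_5$ act on the indices $0,\dots,4$. The six terms of type $(2,2)$ in $d\lambda_1\wedge\dots\wedge d\lambda_4$ have the same alternation, so
\[
\mu=\bigwedge_{j=1}^4d(\lambda_j-\lambda_0)=\frac1{24}\Alt_5\,d\lambda_1\wedge\dots\wedge d\lambda_4
=\frac14\Alt_5\,\p\lambda_1\wedge\p\lambda_2\wedge\pb\lambda_3\wedge\pb\lambda_4 .
\]
The identity
\begin{equation}\label{arnold}
d\log a\wedge d\log b=d\log(a-b)\wedge d\log(b/a)
\end{equation}
and its conjugate turn this into
\[
\mu=-\frac14\Alt_5\,\p[125]\wedge\pb[345]\wedge\p(\lambda_2-\lambda_1)\wedge\pb(\lambda_4-\lambda_3).
\]
The first two factors depend only on $t$. Fix $t$ different from all $t_{jk}$. On the $z$-sphere the product of the last two factors is $d\bigl((\lambda_2-\lambda_1)\,\pb(\lambda_4-\lambda_3)\bigr)$. Apply Stokes' theorem outside small discs around $z_1,\dots,z_4$. In the limit only $z_3$ and $z_4$ contribute, and
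\[
\int_z\p(\lambda_2-\lambda_1)\wedge\pb(\lambda_4-\lambda_3)=\pi i\,(\lambda_2-\lambda_1)\Big|_{z_3}^{z_4}
=\pi i\bigl([245]-[145]-[235]+[135]\bigr).
\]
The transpositions $(12)$ and $(34)$ show that these four terms contribute equally to the alternation. Hence
\[
\int_z\mu=\pi i\Alt_5\bigl([235]\;\p[125]\wedge\pb[345]\bigr).
\]
A term of $\Omega$ survives on the pencil only if both differentiated brackets contain $5$, that is, if the permutation sends $2$ to $5$. The odd cycle $(0125)$ is one such permutation, so $\gamma^*\Omega=-\Alt_5\bigl([235]\,\p[125]\wedge\pb[345]\bigr)$.
\end{proof}

\section{Computation of $\p\pb L_3^\G$}\label{triple}

\begin{prop}\label{laplace}
The function $\Phi:=L_3^\G-\frac19P$ is smooth on the space of generic $6$-tuples, and $\p\pb\Phi=-\frac23\Omega$.
\end{prop}

\begin{proof}
We first work off the hypersurface on which one of the permuted ratios $\rho$ equals $1$. For pluriharmonic functions $a,b,c$ put
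\[
\br abc:=\Alt_6\Bigl(a\,\p\pb(bc)-\tfrac13\p\pb(abc)\Bigr).
\]
This is trilinear and symmetric in $b,c$. It vanishes if some transposition of the indices fixes each of $a,b,c$. The Leibniz rule gives
\begin{equation}\label{cyc}
\br abc+\br bca+\br cab=0 .
\end{equation}
The even permutation $(04)(13)$ fixes $[123]$ and exchanges $[012]$ with $[234]$, so
\[
T:=\br{[123]}{[012]}{[234]}=2\Omega-\tfrac13\p\pb P .
\]

Let $x=\log|\rho|$ and $y=\log|1-\rho|$. Locally the functions $\operatorname{Re}Li_k(\rho)$ are pluriharmonic, and $\p\operatorname{Re}Li_2(\rho)=-\log(1-\rho)\,\p x$. Therefore
\[
\p\pb\bigl(x\operatorname{Re}Li_2(\rho)\bigr)=-2y\,\p x\wedge\pb x=-y\,\p\pb(x^2),
\]
and the definition of $\cL_3$ gives $\p\pb L_3^\G=\frac1{90}\br yxx$. Thus the formula to be proved is
\begin{equation}\label{thirty}
\br yxx=-30\,T .
\end{equation}

Number the brackets of $\rho$ by $\mathbb Z/6$:
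\[
(H_0,\dots,H_5):=\bigl([013],[014],[124],[125],[025],[023]\bigr).
\]
In coordinates in which $\Delta$ is the usual determinant,
\begin{equation}\label{factor}
\Delta_{014}\Delta_{125}\Delta_{203}-\Delta_{013}\Delta_{124}\Delta_{205}=\Delta_{012}\,X,\qquad
X:=\det(l_0\times l_3,\ l_1\times l_4,\ l_2\times l_5).
\end{equation}
Indeed, $g\in GL_3$ multiplies both sides by $(\det g)^3$, so we may take $l_0,l_1,l_2$ to be the standard basis. If $l_j=(a_j,b_j,c_j)$, both sides are then $c_4a_5b_3-c_3a_4b_5$. Hence
\begin{align*}
x&=(H_0-H_3)+(H_2-H_5)+(H_4-H_1),\\
y&=\log|X|+[012]-(H_1+H_3+H_5).
\end{align*}
We use two kinds of symmetry.
\begin{itemize}
\item[(i)] Of the transpositions $(14),(25),(03)$, only the first moves $H_0$ or $H_3$, only the second moves $H_2$ or $H_5$, and only the third moves $H_4$ or $H_1$. All three fix $\log|X|$.
\item[(ii)] The even permutations $(012)(345)$ and $(01)(34)$ fix $[012]$. They act by $H_k\mapsto H_{k+2}$ and $H_k\mapsto H_{1-k}$, and so send $x$ to $x$ and $-x$ respectively.
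\end{itemize}
Now take the three parts of $y$ in turn.

1. By (i), any two of the $H_k$ are fixed by a transposition which also fixes $\log|X|$. So $\br{\log|X|}xx=0$.

2. By (ii), $\br{[012]}xx=6\br{[012]}{H_0}x$. The terms $H_0,H_1$ of $x$ are killed by $(01)$, and $H_5$ is killed by $(45)$. This leaves
\[
6\,\br{[012]}{[013]}{[124]-[125]+[025]}=6(-T-T-T)=-18\,T .
\]
Here the three triples of brackets arise from that of $T$ by replacing $012345$ with $301245$ (odd), $301254$ (even) and $310254$ (odd).

3. By (ii) and then (i),
\begin{align*}
\br{H_1+H_3+H_5}xx&=3\br{H_1}xx=6\br{H_1}{H_0-H_3}{H_2-H_5}\\
&=6\bigl(\br{H_1}{H_0}{H_2}-\br{H_1}{H_0}{H_5}-\br{H_1}{H_3}{H_2}+\br{H_1}{H_3}{H_5}\bigr).
\end{align*}
The first of the four symbols is $T$, by the even substitution $301425$. By (ii) the second and third equal $\br{H_0}{H_1}{H_2}$ and $\br{H_2}{H_0}{H_1}$, so their sum is $-T$ by \eqref{cyc}. By (ii) the fourth is invariant under cyclic permutation of its entries, so it is zero by \eqref{cyc}. The total is $12\,T$.

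Thus $\br yxx=0-18\,T-12\,T$, which is \eqref{thirty}.

Finally, $\Phi$ is continuous and $\Omega$ is smooth across the omitted hypersurface. By density $\Omega$ is closed, so locally $-\frac23\Omega=\p\pb h$ with $h$ smooth. The continuous function $\Phi-h$ is pluriharmonic off a complex hypersurface, hence everywhere by the removable singularity theorem.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

To apply Green's formula we need to know that $\Phi$ is bounded on a pencil.

\begin{lem}\label{bounded}
{\rm(a)} $\Phi$ does not change when an $l_j$, or $\Delta$, is rescaled.

{\rm(b)} If the ten points $t_{jk}$ are distinct, then $\varphi(t):=\Phi(\gamma(t))$ is smooth and bounded on $\CP^1\setminus\{t_{jk}\}$, and $\varphi(\infty)=\Phi(l_0,\dots,l_4,l_5')$.
\end{lem}

\begin{proof}
The function $L_3^\G$ is scale invariant and bounded, so only $P$ needs attention.

(a) Rescaling $l_5$ changes $P$ by the alternation over $0,\dots,4$ of a polynomial of degree at most two in the brackets. Membership in two triples divides these five indices into at most four classes. So every monomial is fixed by a transposition, and the change is zero. The other $l_j$ follow by skew-symmetry, and rescaling $\Delta$ amounts to rescaling all of them.

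(b) Smoothness and the value at $\infty$ follow from (a) and Proposition \ref{laplace}. At each point $t_*=t_{jk}$ exactly one determinant vanishes. Renumber the vectors so that it is $\Delta_{012}$. Then $P=[012]\,Q+R$, where $Q$ and $R$ are polynomials in the other brackets, hence smooth near $t_*$, and
\[
Q=\Alt_{\{0,1,2\}}\Alt_{\{3,4,5\}}\bigl(2\,[123][234]-[013][124]\bigr).
\]
At $t_*$ the vectors $l_0,l_1,l_2$ span a plane, so there are numbers $\alpha_{jk}=\alpha_{kj}$ and $\beta_m$ with $[jkm]=\alpha_{jk}+\beta_m$ for $j<k\le2<m$. Substitute this for $[123]$ and $[013]$. The resulting monomials
\[
\alpha_{12}[234],\qquad\beta_3[234],\qquad\alpha_{01}[124],\qquad\beta_3[124]
\]
are fixed by $(34)$, $(01)$, $(35)$, $(12)$ respectively. So $Q(t_*)=0$, and $[012]\,Q\to0$ as $t\to t_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $F=\cL_3^\G-\Phi$, and fix generic $l_0,\dots,l_5$. The linear functions $\Delta(l_j,l_k,\cdot)$ are pairwise non-proportional. So for $l_5'$ in a nonempty Zariski open set the seven forms are generic and the $t_{jk}$ are distinct. By Proposition \ref{skew} and Lemma \ref{bounded}(a) we may normalize as in \S\ref{setup}. Then
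\begin{equation}\label{green}
\cL_3^\G(l_0,\dots,l_4,l_5)-\cL_3^\G(l_0,\dots,l_4,l_5')
=-\frac1{\pi i}\int_{\mathbb C}\log|t|\;\p\pb\varphi=\varphi(0)-\varphi(\infty).
\end{equation}
The first equality combines Propositions \ref{potential} and \ref{laplace}. The second is Green's formula $\p\pb\log|t|=-\pi i(\delta_0-\delta_\infty)$.

The singular points contribute nothing to \eqref{green}, because $\varphi$ is bounded. To see this, take a smooth function $\psi$ equal to $0$ on $(-\infty,-2]$ and to $1$ on $[-1,\infty)$, and apply Green's formula with $\log|t|$ multiplied by
\[
\psi_N(t):=\prod_{j<k}\psi\bigl(N^{-1}\log|t-t_{jk}|\bigr).
\]
The gradient and the Laplacian of $\psi_N$ are supported near the $t_{jk}$ and have $L^1$-norms $O(1/N)$. So the extra terms vanish as $N\to\infty$.

By \eqref{green}, $F(l_0,\dots,l_4,l_5)=F(l_0,\dots,l_4,l_5')$. Any two choices of $l_5$ admit a common $l_5'$, so $F$ does not depend on its last argument. Being skew-symmetric, it does not depend on the one before either. For a general form $m$ we get
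\[
F(\dots,l_4,l_5)=F(\dots,l_4,m)=F(\dots,l_5,m)=F(\dots,l_5,l_4)=-F(\dots,l_4,l_5).
\]
Hence $F=0$.
\end{proof}

\section{Appendix: the Grassmannian $1$-form}

Now let $l_0,\dots,l_4$ be pairwise independent linear forms on $\mathbb C^2$. Put $\Delta_{jk}=\Delta(l_j,l_k)$, $[jk]=\log|\Delta_{jk}|$ and $\theta_{jk}=d\arg\Delta_{jk}$. The cross-ratio is $r(l_0,l_1,l_2,l_3)=\Delta_{02}\Delta_{13}/(\Delta_{03}\Delta_{12})$. Let $\cL_2$ be the Bloch--Wigner function, and $D_k:=(-1)^k\cL_2(r(l_0,\dots,\widehat{l_k},\dots,l_4))$. We use the classical properties of $\cL_2$: it is continuous on $\CP^1$, and
\[
d\cL_2(g)=\log|g|\,d\arg(1-g)-\log|1-g|\,d\arg g,\qquad
\sigma D_k=\operatorname{sgn}(\sigma)D_{\sigma(k)},\qquad\sum_kD_k=0 .
\]
Write $x=\log|c|$ and $y=\log|1-c|$ for $c=r(l_0,l_1,l_2,l_4)$. The two $1$-forms of \cite{GZ} are
\[
\cL^\G_{1;3}=\frac1{2\pi i}\int_{\CP^1}r_4(l_1/l_0,\dots,l_4/l_0),\qquad
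L^\G_{1;3}=\frac1{12}\Alt_5\Bigl(D_3\,\theta_{14}-\tfrac13[14]\,(x\,dy-y\,dx)\Bigr),
\]
where the first is an integral along the fibre.

\begin{prop}[{\cite[\S5]{GZ}}]
Let $C=-\frac19\Alt_5\bigl([01][12][23]\bigr)$. Then $\cL^\G_{1;3}-L^\G_{1;3}=dC$.
\end{prop}

\begin{proof}
Put $E=\Alt_5\bigl([01][12]\,d[23]\bigr)$ and $M=\Alt_5\bigl([01][23]\,d[12]\bigr)$, so that $dC=-\frac19(2E+M)$.

In an affine coordinate $z$ write $\lambda_j=\log|l_j|=\kappa_j+\log|z-z_j|$. By \eqref{rs} the $(2,1)$-component of $r_4$ is $\frac13\Alt_5\,\lambda_1\,\p\lambda_2\wedge\p\lambda_3\wedge\pb\lambda_4$. By \eqref{arnold}, modulo terms without $dz$,
\[
\p\lambda_2\wedge\p\lambda_3\equiv\p[23]\wedge\p(\lambda_3-\lambda_2)+\p\kappa_2\wedge\p\lambda_2-\p\kappa_3\wedge\p\lambda_3 .
\]
After multiplication by $\lambda_1\pb\lambda_4$ the last two terms each omit two indices, so they alternate to zero. Let $g=\Delta_{04}l_1/(\Delta_{14}l_0)$, so that $1-g=-\Delta_{01}l_4/(\Delta_{14}l_0)$. On the fibre, the formula for $d\cL_2$ gives
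\[
\Alt_{\{0,1,4\}}\lambda_1\pb\lambda_4=\pb K,\qquad K:=-i\cL_2(g)+\Alt_{\{0,1,4\}}[01]\lambda_1 .
\]
By Stokes' theorem, as in \S\ref{pencil}, the $(1,0)$-part of $\cL^\G_{1;3}$ is
\[
\frac1{2\pi i}\cdot\frac1{18}\Alt_5\,\p[23]\int_z\p(\lambda_3-\lambda_2)\wedge\pb K=\frac1{18}\Alt_5\,K(z_3)\,\p[23].
\]
Here $K(z_3)=iD_2+\Alt_{\{0,1,4\}}[01][13]$. The form $\cL^\G_{1;3}$ is real, so
\[
\cL^\G_{1;3}=-\tfrac1{18}\Alt_5(D_2\,\theta_{23})-\tfrac13E=W-\tfrac13E,\qquad
W:=-\tfrac13\sum_{j<k}(D_j+D_k)\,\theta_{jk}.
\]

In $L^\G_{1;3}$ the coefficient of $\theta_{jk}$ is $\frac13\sum_{m\ne j,k}D_m$, so these terms also add up to $W$. Next, $x=[02]+[14]-[04]-[12]$ and $y=[01]+[24]-[04]-[12]$. After cancellation, each monomial of $[14](x\,dy-y\,dx)$ not involving $[02]$ is fixed by a transposition. Using $(14)$ and $(02)$ on the others, we get
\[
\Alt_5\,[14](x\,dy-y\,dx)=4\Alt_5\,[14]\bigl([02]\,d[01]-[01]\,d[02]\bigr)=4(E-M).
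\]
So $L^\G_{1;3}=W-\frac19(E-M)$, and the difference is $-\frac19(2E+M)$.
\end{proof}

For six vectors in dimension three, let $a_i$ be the projection of the other five along $l_i$. Then
\[
\sum_{i=0}^5(-1)^ia_i^*C=\tfrac19\Alt_6\bigl([015][125][235]\bigr)=-\tfrac19P=\cL_3^\G-L_3^\G
\]
by Theorem \ref{main}. The $2$-form components of the two cocycles agree by definition. So the cocycles differ by the coboundary of $C$, which is \cite[Theorem 1.5]{GZ}.

\end{document}
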